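\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Cexp}{C_{\operatorname{exp}}(\R^d)}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\csn}{\operatorname{csn}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of factorization]{A short proof of strong factorization for ultradifferentiable vectors of representations of $(\mathbb{R}^{d},+)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the factorization theorem of Debrouwere, Prangoski and Vindas for ultradifferentiable vectors of representations of $(\R^d,+)$, including its version for bounded sets. The division of a vector by a convolution kernel is carried out by one absolutely convergent integral. No ultradistributions are needed, and the same argument covers the Beurling and Roumieu classes and both types of representations. It also works under weaker conditions on the weight sequence, which we show to be necessary.
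\end{abstract}
\maketitle

\section{Introduction}
A continuous representation $\pi$ of a real Lie group $G$ on a Fr\'echet space $E$ can be integrated against any function $f$ on $G$ that decays fast enough:
$$
\Pi(f)v=\int_G f(g)\pi(g)v \dd g, \qquad v \in E.
$$
Dixmier and Malliavin \cite{D-M} proved that each smooth vector is a finite sum of vectors $\Pi(f)v$, with $f$ a test function and $v$ smooth. A decomposition of this kind is called a \emph{weak factorization}. It is called \emph{strong} when it has only one term.

Gimperlein, Kr\"otz and Lienau \cite{G-K-L} obtained weak factorization for the analytic vectors of $F$-representations, with $f$ analytic and of superexponential decay. They conjectured that one term always suffices \cite[Conjecture 6.4]{G-K-L}, and verified this for Banach representations of $(\R,+)$. Debrouwere, Prangoski and Vindas settled the conjecture for $G=(\R^d,+)$ as a case of a much more general result \cite[Theorem 3.2]{DPV}. Their theorem applies to two types of representations on sequentially complete locally convex spaces, and to the Beurling and Roumieu classes of every weight sequence $M$ with the properties $(M.2)$ and $(M.2)^*$. It provides a common factor for all vectors in a bounded set.

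Our purpose is to give a simpler proof of this theorem in its full generality; see Theorem \ref{factorization}. As in \cite{G-K-L,DPV}, the factor is a function $\psi$ whose Fourier transform is entire and has no zeros, and the difficulty is to apply the multiplier $1/\widehat\psi$ to a vector. In \cite{DPV} this is done by placing orbits in weighted spaces of vector-valued functions, realizing the multiplier as a convolutor on vector-valued ultradistributions, and proving a structure theorem for convolutors by duality. The Beurling case is then reduced to the Roumieu case by changing the weight sequence. We need none of these steps.

The idea is to use a window function twice. For a suitable $\theta$ and its modulations $\theta_\xi(x)=e^{i\xi\cdot x}\theta(x)$, Fourier inversion reads
$$
v=\int_{\R^d}\Pi(\theta_\xi)\,\Pi(\theta_\xi)v\dd\xi .
$$
The inner window records the regularity of $v$: the vector $\Pi(\theta_\xi)v$ decays quickly in $\xi$ (Section \ref{sect-decay}). The outer window is a scalar function, so it can be divided by ordinary Fourier analysis. We choose $\psi$ according to the rate of decay (Section \ref{sect-kernels}), solve $\psi\ast\psi\ast k_\xi=\theta_\xi$, and put
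$$
w=\int_{\R^d}\Pi(k_\xi)\,\Pi(\theta_\xi)v\dd\xi .
$$
Then $v=\Pi(\psi)(\Pi(\psi)w)$. No derivative of the orbit of $w$ has to be estimated, because $\Pi(\psi)w$ is ultradifferentiable for every $w\in E$. The details are in Section \ref{sect-proof}.

Several ingredients come from earlier work. Exponentiating the Gaussian regularization of a weight is an idea of \cite{G-K-L}, developed for general weights in \cite[Lemma 6.1 and Proposition 6.2]{DPV}. Proposition \ref{kernel} is a variant of that construction, with a different preliminary average that needs no doubling condition. The formula for $v$ above and the decay estimate are versions of standard facts about the short-time Fourier transform \cite{Grochenig,G-Z}. That transform is also used in \cite{DPV}, to define the Fourier transform of the multiplier. Related strong factorization theorems are known for ultradifferentiable vectors of compact groups \cite{D-H-V}, by division of Fourier coefficients, and for smooth vectors of exponential solvable groups \cite{CDHVZ}. The latter proof uses vector-valued ultrahyperfunctions on the line and, like ours, fits a weight to the Fourier decay of the given bounded set.

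As a by-product, $(M.2)^*$ can be relaxed to $M_q/(M_{q-1}\log q)\to\infty$. Section \ref{sect-sharp}, which is not needed for the proof, shows that this condition and $(M.2)$ characterize the weight sequences for which the theorem is true.

\section{Preliminaries}\label{sect-prel}
Our notation mostly follows \cite{DPV}. Let $E$ be a complex locally convex Hausdorff space (lcHs). Its continuous seminorms form the set $\csn(E)$, and its non-empty closed absolutely convex bounded subsets form the set $\mathfrak{B}(E)$. The span $E_B$ of $B\in\mathfrak{B}(E)$ is normed by the Minkowski functional $\|\cdot\|_B$. If $E$ is sequentially complete, a continuous function $\mathbf{f}:\R^d\to E$ with $p\circ\mathbf{f}\in L^1(\R^d)$ for all $p\in\csn(E)$ has an improper Riemann integral in $E$. This integral commutes with continuous linear maps and satisfies $p(\int\mathbf{f})\leq\int p\circ\mathbf{f}$. Identities between integrals are verified by applying functionals $v'\in E'$.

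A \emph{weight sequence} is a positive sequence $M=(M_q)_{q\in\N}$ with $M_0=M_1=1$ whose quotients $m_q=M_q/M_{q-1}$ are non-decreasing and tend to infinity. In particular, $M_qM_r\leq M_{q+r}$. For $\alpha\in\N^d$, put $M_\alpha=M_{|\alpha|}$. Three conditions will occur:
\begin{itemize}
\item[$(M.2)\ $] there are $C_0,H\geq1$ with $M_{q+r}\leq C_0H^{q+r}M_qM_r$ for all $q,r\in\N$;
\item[$(M.2)^*$] there are $q_0,N\in\Z_+$ with $m_{Nq}\geq 2m_q$ for all $q\geq q_0$;
\item[$(L)\ \ $] $m_q/\log q\to\infty$.
\end{itemize}
Condition $(M.2)^*$ gives $m_{N^jq_0}\geq2^j$, so $m_q$ grows at least like a positive power of $q$. Hence $(M.2)^*$ \emph{implies} $(L)$. The sequence with $m_q=(1+\log q)^2$ satisfies $(M.2)$ and $(L)$, but not $(M.2)^*$.

The \emph{associated function}
$$
\nu_M(t)=\sup_{q\in\N}\log\frac{t^q}{M_q}=\sum_{m_q\leq t}\log\frac{t}{m_q},\qquad t\geq0,
$$
is non-decreasing, vanishes on $[0,1]$, and satisfies $\nu_M(t)/\log t\to\infty$. Taking $r=q$ in $(M.2)$ gives
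\begin{equation}\label{M2}
2\nu_M(t)\leq\nu_M(Ht)+\log C_0,\qquad t\geq0.
\end{equation}
Functions on $[0,\infty)$ are also regarded as radial functions on $\R^d$.

The symbol $[M]$ stands for $(M)$ in the Beurling case and for $\{M\}$ in the Roumieu case. The phrase ``for all (some) $h>0$'' means ``for all'' in the first case and ``for some'' in the second. We call a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$, not necessarily continuous, \emph{admissible} if
\begin{gather}
\log(1+\omega(t))=o(t),\qquad t\to\infty, \label{W1}\\
\sup_{t\geq0}\,\bigl(\nu_M(ht)-\omega(t)\bigr)<\infty\qquad\text{for all (some) } h>0. \label{W2}
\end{gather}
By \eqref{W2}, $e^{-\omega}$ then decays faster than every power, so it is integrable over $\R^d$.

\begin{lemma}\label{weights}
Let $M$ satisfy $(M.2)$ and $(L)$. Then admissible functions exist. If $\omega$ is admissible, so is $t\mapsto a\omega(bt)$ for all $a,b>0$.
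\end{lemma}
\begin{proof}
Let $\varepsilon>0$. For large $t$, condition $(L)$ shows that $m_q\leq t$ forces $q\leq e^{\varepsilon t}$, whence $\nu_M(t)\leq e^{\varepsilon t}\log t$. Thus $\nu_M$ satisfies \eqref{W1}, and we can choose $0<t_1<t_2<\cdots$ tending to infinity with $\log(1+\nu_M(jt))\leq t/j$ for $t\geq t_j$. The function equal to $0$ on $[0,t_1)$ and to $\nu_M(jt)$ on $[t_j,t_{j+1})$ is admissible.

Admissibility is clearly preserved by dilating the variable and by multiplying by constants $a\geq1$. By \eqref{M2}, it is also preserved by passing from $\omega$ to $\omega/2$.
\end{proof}

\section{The factorization theorem}\label{sect-thm}
From now on $E$ is a sequentially complete lcHs and $\pi$ is a \emph{representation} of $(\R^d,+)$ on $E$. This means that $\pi$ is a homomorphism into the group of topological automorphisms of $E$ and that all orbits $\gamma_v(x)=\pi(x)v$ are continuous. In the terminology of \cite{DPV}, $\pi$ is a \emph{projective generalized proto-Banach representation} if each $p\in\csn(E)$ admits $\widetilde p\in\csn(E)$ and $\kappa>0$ with
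$$
p(\pi(x)v)\leq e^{\kappa|x|}\,\widetilde p(v),\qquad x\in\R^d,\ v\in E.
$$
It is an \emph{inductive generalized proto-Banach representation} if each $B\in\mathfrak{B}(E)$ admits $A\in\mathfrak{B}(E)$ and $\kappa>0$ with
$$
\|\pi(x)v\|_A\leq e^{\kappa|x|}\|v\|_B,\qquad x\in\R^d,\ v\in E_B.
$$
We assume that $\pi$ is of one of these types. Only the following common consequence will be used: for all $B\in\mathfrak{B}(E)$ and $p\in\csn(E)$ there are $C,\kappa>0$ with
\begin{equation}\label{growth}
p(\pi(x)v)\leq Ce^{\kappa|x|}\|v\|_B,\qquad x\in\R^d,\ v\in E_B.
\end{equation}

A set $\widetilde B\subseteq E$ is a \emph{bounded subset of $E^{[M]}$} if there is $B\in\mathfrak{B}(E)$ such that $\gamma_v\in C^\infty(\R^d;E_B)$ for each $v\in\widetilde B$ and, for each compact $K\subset\R^d$,
\begin{equation}\label{def-bdd}
\sup_{v\in\widetilde B}\,\sup_{\alpha\in\N^d}\,\sup_{x\in K}\frac{h^{|\alpha|}\|\partial^\alpha\gamma_v(x)\|_B}{M_\alpha}<\infty\qquad\text{for all (some) } h>0.
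\end{equation}
The union of these sets is the space $E^{[M]}$ of \emph{ultradifferentiable vectors of class $[M]$}.\footnote{In the Roumieu case, \cite{DPV} replaces $h^{|\alpha|}$ by $1/(r_0\cdots r_{|\alpha|})$ and requires finiteness for all non-decreasing unbounded sequences $r$ with $r_0=r_1=1$. The two definitions agree, because a non-negative sequence $(a_q)$ is $O(h^{-q})$ for some $h>0$ exactly when it is $O(r_0\cdots r_q)$ for all such $r$ \cite[Lemma 3.4]{Komatsu3}. Indeed, the first property clearly implies the second. If the first fails, choose $1\leq q_1<q_2<\cdots$ with $a_{q_k}\geq k^{2q_k}$; then the second fails for $r_j=\min\{k\mid j\leq q_k\}$.}

For $n\in\Z_+$, put $|f|_n=\sup_{x\in\R^d}e^{n|x|}|f(x)|$. The continuous functions for which all these norms are finite form the convolution algebra $\Cexp$. A smooth function $\varphi$ belongs to $\KK^{[M]}(\R^d)$ if, for all (some) $h>0$,
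$$
\sup_{\alpha\in\N^d}\frac{h^{|\alpha|}|\partial^\alpha\varphi|_n}{M_\alpha}<\infty\qquad\text{for every } n\in\Z_+ .
$$
Note that $h$ does not depend on $n$. By \eqref{growth}, the integral $\Pi(f)v=\int_{\R^d}f(x)\gamma_v(x)\dd x$ exists for $f\in\Cexp$ and $v\in E$, and
\begin{equation}\label{Pi-bound}
p(\Pi(f)v)\leq C\|v\|_B\int_{\R^d}|f(x)|e^{\kappa|x|}\dd x,\qquad v\in E_B.
\end{equation}
Thus $\Pi(f)v$ stays bounded in $E$ when $f$ and $v$ run over bounded subsets of $\Cexp$ and $E$. With $T_xf=f(\,\cdot-x)$, the continuity of $\pi(x)$ and Fubini's theorem give
\begin{equation}\label{rules}
\pi(x)\Pi(f)=\Pi(T_xf),\qquad \Pi(f)\Pi(g)=\Pi(f\ast g).
\end{equation}

Since $(M.2)^*$ implies $(L)$, the following statement contains \cite[Theorem 3.2]{DPV}.

\begin{theorem}\label{factorization}
Suppose that the weight sequence $M$ satisfies $(M.2)$ and $(L)$. For every projective or inductive generalized proto-Banach representation of $(\R^d,+)$ on a sequentially complete lcHs $E$,
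$$
\Pi(\KK^{[M]}(\R^d))E=\Pi(\KK^{[M]}(\R^d))E^{[M]}=E^{[M]}.
$$
In addition, each bounded subset $\widetilde B$ of $E^{[M]}$ equals $\Pi(\psi)\widetilde A$ for some $\psi\in\KK^{[M]}(\R^d)$ and some bounded subset $\widetilde A$ of $E^{[M]}$.
\end{theorem}

Here $\Pi(\KK^{[M]}(\R^d))E$ is the set of single vectors $\Pi(\varphi)v$; no linear span is taken. Each of the next two sections supplies one proposition, and Section \ref{sect-proof} combines them. In these three sections $M$ satisfies $(M.2)$ and $(L)$.

\section{Smoothing and decay for bounded sets of vectors}\label{sect-decay}
For $\varphi\in\Cexp$ and $\xi\in\R^d$, put $\varphi_\xi(x)=e^{i\xi\cdot x}\varphi(x)$.

\begin{proposition}\label{decay}
Let $\varphi\in\KK^{[M]}(\R^d)$.
\begin{itemize}
\item[$(i)$] $\Pi(\varphi)$ maps bounded subsets of $E$ to bounded subsets of $E^{[M]}$.
\item[$(ii)$] For each bounded subset $\widetilde B$ of $E^{[M]}$ there is $B'\in\mathfrak{B}(E)$ such that
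$$
\sup_{v\in\widetilde B}\,\sup_{\xi\in\R^d}e^{\nu_M(h\xi)}\|\Pi(\varphi_\xi)v\|_{B'}<\infty\qquad\text{for all (some) }h>0.
$$
\end{itemize}
\end{proposition}
\begin{proof}
We first merge the norms $|\cdot|_n$ into one, by Mackey's countability argument. Let $h_n=n$ in the Beurling case. In the Roumieu case, let all $h_n$ equal a value of $h$ that works for $\varphi$. Put
$$
c_n=1+\sup_{\alpha\in\N^d}\frac{h_n^{|\alpha|}|\partial^\alpha\varphi|_n}{M_\alpha},\qquad \|f\|_X=\sup_{n\in\Z_+}\frac{|f|_n}{c_ne^{n^2}},
$$
and let $X$ be the normed space of all $f\in\Cexp$ with $\|f\|_X<\infty$. Since $|T_xf|_n\leq e^{n^2+|x|^2}|f|_n$ and $c_{\max\{j,n\}}\leq c_jc_n$, we have
\begin{equation}\label{X-bound}
\|T_x\partial^\alpha\varphi\|_X\leq c_je^{|x|^2}h_j^{-|\alpha|}M_\alpha,\qquad j\in\Z_+,\ \alpha\in\N^d,\ x\in\R^d.
\end{equation}
The unit ball of $X$ is bounded in $\Cexp$. So, by \eqref{Pi-bound}, each $B\in\mathfrak{B}(E)$ admits $B'\in\mathfrak{B}(E)$ with
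\begin{equation}\label{bilinear}
\|\Pi(f)v\|_{B'}\leq\|f\|_X\|v\|_B,\qquad f\in X,\ v\in E_B.
\end{equation}

$(i)$ As $\|\cdot\|_X$ is a weighted supremum norm, Taylor's formula and \eqref{X-bound} give, for fixed $x$ and any derivative $g$ of $\varphi$,
$$
\Bigl\|T_{x+y}g-T_xg+\sum_{l=1}^d y_lT_x\partial_lg\Bigr\|_X=O(|y|^2),\qquad y\to0.
$$
Hence $x\mapsto T_x\varphi$ is a smooth map into $X$. By \eqref{rules} and \eqref{bilinear}, for $v\in B$ the orbit of $\Pi(\varphi)v$ is a smooth map into $E_{B'}$, with derivatives $(-1)^{|\alpha|}\Pi(T_x\partial^\alpha\varphi)v$. Their norms are at most the right-hand side of \eqref{X-bound}, which proves $(i)$.

$(ii)$ Take $B$ as in \eqref{def-bdd} and $B'$ as in \eqref{bilinear}. For $v\in\widetilde B$, let $v_\alpha=\partial^\alpha\gamma_v(0)$. Differentiating $\gamma_v(x+y)=\pi(x)\gamma_v(y)$ in $y$ shows that $\partial^\alpha\gamma_v=\gamma_{v_\alpha}$. In view of \eqref{growth}, we may integrate by parts:
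$$
(-i\xi)^\alpha\,\Pi(\varphi_\xi)v=\int_{\R^d}e^{i\xi\cdot x}\partial^\alpha(\varphi\gamma_v)(x)\dd x=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}\Pi\bigl((\partial^\beta\varphi)_\xi\bigr)v_{\alpha-\beta}.
$$
Modulation preserves $\|\cdot\|_X$, and $M_\beta M_{\alpha-\beta}\leq M_\alpha$. Therefore \eqref{def-bdd}, \eqref{X-bound} and \eqref{bilinear} yield, for all (some) $h>0$,
$$
|\xi^\alpha|\,\|\Pi(\varphi_\xi)v\|_{B'}\leq C_h(2/h)^{|\alpha|}M_\alpha,
$$
with $C_h$ independent of $v$, $\xi$ and $\alpha$. For each $q\in\N$, some $\alpha$ with $|\alpha|=q$ satisfies $|\xi^\alpha|\geq(|\xi|/\sqrt d)^q$. Optimizing over $q$ gives $\|\Pi(\varphi_\xi)v\|_{B'}\leq C_he^{-\nu_M(h\xi/(2\sqrt d))}$.
\end{proof}

\section{On kernels with zero-free Fourier transform}\label{sect-kernels}
We use $\widehat f(\zeta)=\int_{\R^d}f(x)e^{-ix\cdot\zeta}\dd x$ and write points of $\C^d$ as $\zeta=u+i\eta$. Let $\Phi$ be an entire function that decays faster than every power of $|u|$, uniformly on each tube $|\eta|\leq n$. By Cauchy's theorem,
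$$
f(x)=(2\pi)^{-d}\int_{\R^d}\Phi(u+i\eta)e^{ix\cdot(u+i\eta)}\dd u
$$
is independent of $\eta$. Differentiating under the integral and then choosing $\eta=nx/|x|$, we get the usual Paley-Wiener estimate
\begin{equation}\label{PW}
|\partial^\alpha f|_n\leq\sup_{|\eta|\leq n}\int_{\R^d}|u+i\eta|^{|\alpha|}\,|\Phi(u+i\eta)|\dd u .
\end{equation}
In particular, $f\in\Cexp$ and $\widehat f=\Phi$.

\begin{proposition}\label{kernel}
For each admissible $\omega$ there are $\psi\in\KK^{[M]}(\R^d)$ and constants $C_n>0$ such that $\widehat\psi>0$ on $\R^d$ and
\begin{equation}\label{two-sided}
C_n^{-1}e^{-3\omega(2u)}\leq|\widehat\psi(u+i\eta)|\leq C_ne^{-\omega(u)},\qquad u\in\R^d,\ |\eta|\leq n,\ n\in\Z_+.
\end{equation}
\end{proposition}
\begin{proof}
Put $\ell(t)=\int_0^1\log(1+\omega(2^st))\dd s$ and $\sigma=e^{\ell}$, so that
\begin{equation}\label{sandwich}
1+\omega(t)\leq\sigma(t)\leq1+\omega(2t).
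\end{equation}
For $t>0$ we have $\ell(t)=(\log2)^{-1}\int_t^{2t}\log(1+\omega(\tau))\dd\tau/\tau$. Thus $\ell$ is locally absolutely continuous on $(0,\infty)$, and almost everywhere
$$
0\leq\ell'(t)\leq\frac{\log(1+\omega(2t))}{t\log2}.
$$
By \eqref{W1}, the right-hand side is bounded on $[1,\infty)$ and tends to $0$. Also, $\ell$ is bounded on $[0,1]$. Hence, for $u,y\in\R^d$, the quotient $\sigma(u-y)/\sigma(u)$ is at most $Ce^{C|y|}$, and it tends to $1$ as $|u|\to\infty$ with $y$ fixed.

Let $G(\zeta)=\pi^{-d/2}e^{-\zeta\cdot\zeta}$. The function
$$
F(\zeta)=2\int_{\R^d}\sigma(y)G(\zeta-y)\dd y
$$
is entire, and real on $\R^d$. Since $\int_{\R^d}G(y+i\eta)\dd y=1$, we have for $|\eta|\leq n$
$$
\left|\frac{F(u+i\eta)}{2\sigma(u)}-1\right|\leq e^{n^2}\int_{\R^d}\left|\frac{\sigma(u-y)}{\sigma(u)}-1\right|G(y)\dd y .
$$
By dominated convergence, this tends to $0$ as $|u|\to\infty$. So $\sigma(u)\leq\Ree F(u+i\eta)\leq3\sigma(u)$ outside a compact part of the tube $|\eta|\leq n$. By \eqref{sandwich}, $e^{-F}$ obeys the bounds in \eqref{two-sided}, and we define $\psi$ by $\widehat\psi=e^{-F}$.

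Finally, $\omega/2$ is admissible by Lemma \ref{weights}. Hence, for all (some) $h>0$ and every $n$,
$$
\frac{(h|u+i\eta|)^{|\alpha|}}{M_\alpha}\leq e^{\nu_M(2hn)+\nu_M(2hu)}\leq C_{h,n}\,e^{\omega(u)/2},\qquad |\eta|\leq n,\ \alpha\in\N^d.
$$
As $e^{-\omega/2}$ is integrable, \eqref{PW} shows that $\psi\in\KK^{[M]}(\R^d)$.
\end{proof}

\section{Proof of Theorem \ref{factorization}}\label{sect-proof}
Proposition \ref{decay}$(i)$ gives
$$
\Pi(\KK^{[M]}(\R^d))E^{[M]}\subseteq\Pi(\KK^{[M]}(\R^d))E\subseteq E^{[M]}.
$$
Singletons in $E^{[M]}$ are bounded, so it only remains to factor a non-empty bounded subset $\widetilde B$ of $E^{[M]}$.

\smallskip
\emph{Step 1: decomposing the vectors.} Apply Proposition \ref{kernel} to any admissible function $\omega_0$. Call the resulting kernel $\theta$, and normalize it by $\int_{\R^d}\widehat\theta(u)^2\dd u=1$, that is, $(\theta\ast\theta)(0)=(2\pi)^{-d}$. Let $v\in\widetilde B$. Since $\theta_\xi\ast\theta_\xi=(\theta\ast\theta)_\xi$,
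$$
\Pi(\theta_\xi)\Pi(\theta_\xi)v=\int_{\R^d}e^{i\xi\cdot x}(\theta\ast\theta)(x)\gamma_v(x)\dd x .
$$
For $v'\in E'$, the function $(\theta\ast\theta)\langle v',\gamma_v\rangle$ is a Schwartz function, because the derivatives of $\gamma_v$ are orbits and so obey \eqref{growth}. Fourier inversion at $x=0$ therefore gives
\begin{equation}\label{reproducing}
\int_{\R^d}\langle v',\Pi(\theta_\xi)\Pi(\theta_\xi)v\rangle\dd\xi=\langle v',v\rangle .
\end{equation}

By Proposition \ref{decay}$(ii)$, there is $B'\in\mathfrak{B}(E)$ for which the non-increasing function
$$
\rho(t)=\sup\bigl\{\|\Pi(\theta_\xi)v\|_{B'}\bigm| v\in\widetilde B,\ |\xi|\geq t\bigr\},\qquad t\geq0,
$$
satisfies $\rho(t)\leq C_he^{-\nu_M(ht)}$ for all (some) $h>0$. After replacing $B'$ by a multiple, we may assume that $\rho\leq1$. Then $\omega=\min\{\omega_0,-\log\rho\}$, where $-\log0=\infty$, is admissible, and
\begin{equation}\label{both}
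\|\Pi(\theta_\xi)v\|_{B'}\leq e^{-\omega(\xi)}\quad(v\in\widetilde B),\qquad |\widehat\theta(u+i\eta)|\leq C_ne^{-\omega(u)}\quad(|\eta|\leq n).
\end{equation}

\smallskip
\emph{Step 2: dividing the window.} Let $\psi\in\KK^{[M]}(\R^d)$ be the kernel that Proposition \ref{kernel} provides for the admissible function $\omega(t/4)/12$. Since $|u|/2\leq\max\{|\xi|,|u-\xi|\}$ for every $\xi\in\R^d$, the lower bound in \eqref{two-sided} gives
$$
|\widehat\psi(u+i\eta)|^{-2}\leq C_n'e^{\omega(u/2)/2}\leq C_n'e^{\omega(\xi)/2+\omega(u-\xi)/2},\qquad|\eta|\leq n.
$$
By \eqref{both}, the entire functions $\Phi_\xi(\zeta)=\widehat\theta(\zeta-\xi)/\widehat\psi(\zeta)^2$ thus satisfy
\begin{equation}\label{quotient}
|\Phi_\xi(u+i\eta)|\leq C_nC_n'\,e^{\omega(\xi)/2}e^{-\omega(u-\xi)/2},\qquad|\eta|\leq n.
\end{equation}
Let $k_\xi$ denote the inverse Fourier transform of $\Phi_\xi$. Then $\psi\ast\psi\ast k_\xi=\theta_\xi$, and \eqref{PW} with $\alpha=0$ shows that
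\begin{equation}\label{k-bound}
\{e^{-\omega(\xi)/2}k_\xi\mid\xi\in\R^d\}\ \text{ is bounded in }\Cexp.
\end{equation}

\smallskip
\emph{Step 3: integrating.} For $v\in\widetilde B$, put
$$
\mathbf{g}_v(\xi)=\Pi(k_\xi)\Pi(\theta_\xi)v=\Pi(k_\xi\ast\theta_\xi)v .
$$
Dominated convergence, with the bounds \eqref{quotient}, \eqref{k-bound} and \eqref{Pi-bound}, shows in turn that $k_\xi(x)$, $(k_\xi\ast\theta_\xi)(x)$ and $\mathbf{g}_v(\xi)\in E$ depend continuously on $\xi$. By \eqref{both}, \eqref{k-bound} and \eqref{Pi-bound}, there is $A\in\mathfrak{B}(E)$ with
$$
\|\mathbf{g}_v(\xi)\|_A\leq e^{-\omega(\xi)/2},\qquad v\in\widetilde B,\ \xi\in\R^d.
$$
Hence the vectors $w_v=\int_{\R^d}\mathbf{g}_v(\xi)\dd\xi$, $v\in\widetilde B$, exist and form a bounded subset of $E$.

Let $v'\in E'$. The function $\langle v',\pi(x)\mathbf{g}_v(\xi)\rangle$ is separately continuous in $x$ and $\xi$, hence measurable, and it is $O(e^{\kappa|x|-\omega(\xi)/2})$ for some $\kappa$ by \eqref{growth}. Fubini's theorem and \eqref{reproducing} now give
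\begin{align*}
\langle v',\Pi(\psi\ast\psi)w_v\rangle&=\int_{\R^d}\int_{\R^d}(\psi\ast\psi)(x)\langle v',\pi(x)\mathbf{g}_v(\xi)\rangle\dd\xi\dd x\\
&=\int_{\R^d}\langle v',\Pi(\psi\ast\psi\ast k_\xi)\Pi(\theta_\xi)v\rangle\dd\xi=\langle v',v\rangle .
\end{align*}
So $v=\Pi(\psi)\Pi(\psi)w_v$. The set $\widetilde A=\{\Pi(\psi)w_v\mid v\in\widetilde B\}$ is bounded in $E^{[M]}$ by Proposition \ref{decay}$(i)$, and $\Pi(\psi)\widetilde A=\widetilde B$. \qed

\section{Necessity of the conditions on the weight sequence}\label{sect-sharp}
We close by showing that neither hypothesis on $M$ can be weakened. The role of $(L)$ is known: under $(M.2)$, it is equivalent to $\KK^{(M)}(\R^d)\neq\{0\}$, by results of Debrouwere and Vindas \cite{D-V} recalled in \cite[Section 5]{DPV}. We include a direct argument for its necessity.

\begin{proposition}\label{sharp}
Let $M$ be a weight sequence. If $\Pi(\KK^{[M]}(\R^d))E^{[M]}=E^{[M]}$ for every isometric representation of $(\R^d,+)$ on a Banach space $E$, then $M$ satisfies $(M.2)$ and $(L)$.
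\end{proposition}
\begin{proof}
For $\psi\in\KK^{[M]}(\R^d)$, consider the entire function $f_\psi(z)=\widehat\psi(z,0,\ldots,0)$. Integration by parts gives $h>0$ and constants $C_n$ with
\begin{equation}\label{line}
|f_\psi(z)|\leq C_ne^{-\nu_M(h|z|)},\qquad|\Imm z|\leq n.
\end{equation}

Factorization for the trivial representation on $\C$ provides $\psi$ with $f_\psi(0)\neq0$. The Poisson inequality for bounded holomorphic functions on a strip states that
$$
\log|f_\psi(0)|\leq\int_{\R}\frac{\log|f_\psi(t+in)|+\log|f_\psi(t-in)|}{4n\cosh(\pi t/(2n))}\dd t .
$$
Together with \eqref{line}, it shows that $\int_0^\infty\nu_M(ht)e^{-\pi t/(2n)}\dd t<\infty$ for every $n$. Being non-decreasing, $\nu_M$ therefore satisfies \eqref{W1}. Since $M_q\leq m_q^q$, we have $q\leq\nu_M(em_q)$. Hence $\log q=o(m_q)$, which is $(L)$.

Condition $(M.2)$ is equivalent to the validity of \eqref{M2} for some $C_0,H\geq1$ \cite[Proposition 3.6]{Komatsu}. If it fails, there are numbers $t_j$, necessarily larger than $j$, with
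\begin{equation}\label{failure}
2\nu_M(t_j/j)>\nu_M(jt_j)+j,\qquad j\in\Z_+ .
\end{equation}
Let $E=c_0$ and $\pi(x)a=(e^{-it_jx_1}a_j)_j$. Then $\Pi(\psi)a=(f_\psi(t_j)a_j)_j$. Differentiating an orbit in $x_1$ multiplies its $j$-th coordinate by $-it_j$, so $a\in E^{[M]}$ if and only if $\sup_j|a_j|e^{\nu_M(ht_j)}<\infty$ for all (some) $h>0$. In particular, $a=(e^{-\nu_M(jt_j)})_j$ belongs to $E^{[M]}$. Write $a=\Pi(\psi)b$ with $\psi\in\KK^{[M]}(\R^d)$ and $b\in E^{[M]}$. By \eqref{line}, there are $C,h>0$ with $e^{-\nu_M(jt_j)}\leq Ce^{-2\nu_M(ht_j)}$ for all $j$. For large $j$ this contradicts \eqref{failure}.
\end{proof}

\end{document}
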